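\documentclass[11pt,letterpaper]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\textup{d}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Harmonic maps into general targets]{Existence of stationary harmonic maps into general targets for a dense set of metrics}
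\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be closed Riemannian manifolds with $m=\dim M\geqslant4$ and $\pi_l(N)\neq0$ for some $l\geqslant2$. If $N$ contains stable minimal two-spheres, min-max critical points of the Ginzburg-Landau approximation may lose their energy to a defect measure of codimension two. We show that, for every such target, the defect measure can be removed by a conformal change of the metric of $M$ which is arbitrarily small in $C^{m-3}$. The new metric admits a nonconstant stationary harmonic map into $N$ with Morse index at most $l+1$ and singular set of dimension at most $m-3$. Thus, for a dense set of metrics, the existence theorem of Karpukhin-Stern holds with no assumption on minimal spheres. If $m\geqslant5$, a $C^\infty$-small conformal change suffices to obtain a nonconstant, partially regular weakly harmonic map.
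\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
Let $(M^m,g)$ be a closed connected Riemannian manifold with $m\geqslant3$, and let $N\subset\R^J$ be a closed submanifold. The Ginzburg-Landau approximation of Chen-Struwe \cite{CS} is the functional
$$E_\epsilon(u)=\int_Me_\epsilon(u),\qquad e_\epsilon(u)=\frac{|\nabla u|^2}{2}+\frac{F(u)}{\epsilon^2},\qquad u\in X:=W^{1,2}(M,\R^J).$$
Here $F$ is smooth, equals $\dist(\cdot,N)^2$ on a tubular neighborhood of $N$ of small radius $\gamma$, is at least $\gamma^2$ elsewhere, and is constant outside a compact set.

Assume from now on that $\pi_l(N)\neq0$ for some $l\geqslant2$. Put $k=l+1$, let $I^k$ be the unit cube, and fix a continuous map $\alpha:\p I^k\to N$ which is not null-homotopic. A \emph{sweepout} is a continuous map $\Phi:I^k\to X$ such that $\Phi(y)$ is the constant map $\alpha(y)$ for $y\in\p I^k$. The \emph{width} is
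$$\W=\lim_{\epsilon\to0}\W_\epsilon\in(0,\infty),\qquad \W_\epsilon=\inf_\Phi\max_{y\in I^k}E_\epsilon(\Phi(y)).$$
Critical points $u_\epsilon$ at the level $\W_\epsilon$ subconverge weakly to a weakly harmonic map $u$, and $e_\epsilon(u_\epsilon)\dif x\to\frac12|\nabla u|^2\dif x+\nu$. When the defect measure $\nu$ is nonzero, nothing guarantees that $u$ is stationary, or even that it is nonconstant. Karpukhin-Stern \cite{KS} proved that $\nu=0$ if $N$ contains no stable minimal two-sphere. This hypothesis forces $\pi_2(N)=0$, so it excludes $\Sp^2$ and $\mathbb{CP}^n$. For general targets, X.~Li \cite{Li} showed that the density of $\nu$ is a sum of energies of harmonic spheres, and asked whether the existence theory of \cite{KS} can be recovered when such concentration is possible.

We show that it can, after an arbitrarily small change of the metric. For a positive function $\rho$ write $g_\rho=\rho^{2/(m-2)}g$, so that the Dirichlet energy for $g_\rho$ is $\frac12\int_M\rho|\nabla u|^2$. For non-integer $s$, $C^s$ denotes the H\"older space.

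\begin{thm}\label{main}
Let $m\geqslant4$, $m-3\leqslant s<m-2$ and $\eta>0$. There are a positive function $\rho\in C^s(M)$ with $\|\rho-1\|_{C^s}<\eta$ and a nonconstant stationary harmonic map $u:(M,g_\rho)\to N$ such that
\begin{enumerate}[(1)]
\item the energy of $u$ differs from $\W$ by less than $\eta$, and its Morse index is at most $l+1$;
\item $u$ and $\rho$ are smooth outside a closed set of Hausdorff dimension at most $s$;
\item $\rho=1$ outside a set of volume less than $\eta$.
\end{enumerate}
\end{thm}

For $s=m-3$, the bounds on the index and on the singular set are those of \cite[Theorem 1.1]{KS}. For example, on any closed manifold of dimension $m\geqslant4$, a $C^{m-3}$-dense set of metrics admits a nonconstant stationary harmonic map to $\Sp^2$ of index at most $3$, smooth away from a set of codimension three. Some assumption on $N$ is needed, since every smooth harmonic map from a simply connected $M$ to a nonpositively curved $N$ is constant.

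If we only want the limit to be nonconstant, the perturbation can be taken small in $C^\infty$.

\begin{thm}\label{main smooth}
Let $m\geqslant5$ and $\eta>0$. Every $C^\infty$-neighborhood of the constant $1$ contains a smooth positive function $\rho$ for which there is a nonconstant weakly harmonic map $u:(M,g_\rho)\to N$ with energy less than $\W+\eta$ and Morse index at most $l+1$, smooth outside a closed set of finite $\Hau^{m-2}$-measure.
\end{thm}

\begin{rmk}
We do not prove existence for the unperturbed metric, nor that the dense sets of metrics above are residual. In Theorem \ref{main} the metric is only known to be $C^s$ across the exceptional set in (2). In Theorem \ref{main smooth} we do not claim that $u$ is stationary. The case $m=3$ is not covered.
\end{rmk}

The classical existence theorems for harmonic maps concern nonpositively curved targets (Eells-Sampson \cite{ES}) and two-dimensional domains (Sacks-Uhlenbeck \cite{SaU}). In higher dimensions, energy minimizers have singular sets of codimension at least three by Schoen-Uhlenbeck \cite{ScU}, but on a closed manifold minimization often yields only constants. Eells-Ferreira \cite{EF} showed that for $m\geqslant3$ every homotopy class contains a smooth map which is harmonic for \emph{some} conformal metric. Their conformal factor is a function of the energy density of the map, and there is no control on its size. We also let the metric depend on the energy density. The point here is that the change is arbitrarily small.

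Energy concentration in higher dimensions was analyzed by Lin \cite{Lin} for stationary maps and by Lin-Wang \cite{LW} for the Ginzburg-Landau approximation. They proved that $\nu$ is $(m-2)$-rectifiable. Its density was identified by Naber-Valtorta \cite{NV} in the first setting and by Li \cite{Li} in the second. The role of stable two-spheres was noticed by Hsu \cite{Hsu}. For general targets, the conclusions of Theorem \ref{main} do not follow from compactness and regularity theory. Weak limits of stationary maps \cite{DLL}, and even tangent maps \cite{LiWang}, can fail to be stationary, and Jiang-Li-Yu \cite{JLY} recently constructed stationary harmonic maps with singular sets of dimension $m-2$.

\subsection{Sketch of the proof}
The first part of the proof concerns arbitrary sweepouts. Call a ball of radius $r$ \emph{thin} for $u$ if it carries energy comparable to $r^{m-2}$, concentrated on a set of small relative volume. Since $m\geqslant3$, a sheet of bubbles can be cut open along a singular set of codimension three, whether or not the bubbles are stable. So a definite part of the energy in a thin ball can be removed. Theorem \ref{cutting} does this continuously along a sweepout, in a fixed fraction of all the thin balls at once. The total cost is $O(r^{m-2})$, which is the energy of a bounded number of balls, while a sheet of bubbles passes through about $r^{2-m}$ of them. The proof combines the interpolation of Luckhaus \cite{Lu} with a general position argument in the spirit of Almgren and Pitts \cite{Pitts}.

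The second part turns this into information about critical points. Let $\mu_u=e_\epsilon(u)\dif x$, and let $b(\mu_u)$ be $r^{m-2}$ times a smoothed count of thin balls. By the cutting theorem, the width of $E_\epsilon(u)-\sigma b(\mu_u)$ changes by only $O(r^{m-2})$ as $\sigma$ runs from $0$ to $a$. On the other hand, its derivative in $\sigma$ is the value of $-b$ at a critical point. Hence, for some $\sigma$, there is a critical point at which the count is $O(1/a)$. Differentiating a width in a parameter goes back to Struwe \cite{St}; see also \cite{MNS}. Since the perturbation depends only on $\mu_u$, this critical point solves the Ginzburg-Landau equation with a weight $\rho$, and $\|\rho-1\|_{C^s}=O(ar^{-s})$. We take $a$ slightly smaller than $r^s$ and work at all dyadic scales together. The concentration set then has dimension at most $s<m-2$, so it carries no defect measure.

For Theorem \ref{main smooth} we only have to exclude a constant limit. In that case $\nu$ is a stationary varifold, so it has a regular piece. The squared distance to this piece is a smooth function which detects thickness $r$ at order $r^2$. This exceeds the cost $r^{m-2}$ when $m\geqslant5$.

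\subsection{Outline of the paper}
Section \ref{s:pre} collects the standard facts we need, in weighted form. Section \ref{s:cut} proves the cutting theorem, and Section \ref{s:minmax} derives from it a selection principle for min-max critical points. Theorems \ref{main} and \ref{main smooth} are proved in Sections \ref{s:defect} and \ref{s:smooth}.

\section{Preliminaries}\label{s:pre}
Gradients, balls and volumes are taken with respect to $g$ unless we say otherwise. Measures are nonnegative and carry the weak-$*$ topology. We write $f=\nabla F$ and $\mu_u=e_\epsilon(u)\dif x$. Constants may depend on $M,g,N,F,\alpha$ without further mention.

\subsection{Harmonic maps}
Let $\rho\in C^1(M)$ be positive, and let $\sff$ be the second fundamental form of $N$. A map $u\in W^{1,2}(M,N)$ is \emph{weakly harmonic} for $g_\rho$ if $\dv(\rho\nabla u)=\rho\,\sff(\nabla u,\nabla u)$. It is \emph{stationary} if in addition
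\begin{equation}\label{stationary}
\int_M\tfrac12|\nabla u|^2\dv(\rho\xi)-\rho\langle\nabla u\otimes\nabla u,\nabla\xi\rangle=0
\end{equation}
for every smooth vector field $\xi$. Its \emph{Morse index} is the index of the form
\begin{equation}\label{second variation}
\int_M\rho\left(|\nabla w|^2-\langle\sff(\nabla u,\nabla u),\sff(w,w)\rangle\right)
\end{equation}
on the space of $w\in W^{1,2}\cap L^\infty(M,\R^J)$ with $w\in T_uN$ almost everywhere.

\subsection{The width}
\begin{lem}[{cf. \cite[Section 2]{KS}}]\label{width}
As $\epsilon\downarrow0$, $\W_\epsilon$ increases to a limit $\W\in(0,\infty)$. For small $\epsilon$, the set $\{E_\epsilon\leqslant6\W\}$ is bounded in $X$.
\end{lem}
\begin{proof}
Monotonicity is clear. Since $\alpha$ does not extend over $I^k$, every sweepout contains a map $u$ whose mean $\bar u$ satisfies $F(\bar u)\geqslant\gamma^2/4$. As $F$ is Lipschitz,
$$\tfrac14\gamma^2\,\mathrm{Vol}(M)\leqslant\int_MF(u)+C|u-\bar u|\leqslant\epsilon^2E_\epsilon(u)+CE_\epsilon(u)^{1/2}.$$
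Thus $\W>0$. For the upper bound, note that $\W_\epsilon$ depends only on the homotopy class of $\alpha$. So we may replace $I^k$ by the unit ball and take $\alpha$ smooth. Triangulate $M$, and choose a piecewise linear $h:M\to\R^k$ of rank $\min\{m,k\}\geqslant3$ on each $m$-simplex. The $N$-valued maps $\alpha\big((h+z)/|h+z|\big)$, $z\in\R^k$, are bounded in $W^{1,p}$ for $p<3$ and depend continuously on $z$ in $X$. With $z=y/(1-|y|)$ they form a sweepout whose energy does not depend on $\epsilon$.

Finally, if $E_\epsilon(u)\leqslant6\W$ and $\epsilon$ is small, then $\dist(u,N)<\gamma$ on half of $M$. The Poincar\'e inequality then bounds $u$ in $X$.
\end{proof}

\subsection{Weighted Ginzburg-Landau approximation}
Let $\rho$ be smooth. Critical points of $\int_M\rho\,e_\epsilon(u)$ are smooth and solve
\begin{equation}\label{GL}
\dv(\rho\nabla u)=\rho\,\frac{f(u)}{\epsilon^2}.
\end{equation}
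The \emph{index} of a solution is the index on $X$ of the form
\begin{equation}\label{GL Hessian}
\int_M\rho\left(|\nabla w|^2+\epsilon^{-2}\nabla^2F(u)(w,w)\right).
\end{equation}
For $\rho=1$ the next proposition is contained in \cite{CS,Lin,LW,KS}. We go through the proof because we only have $C^1$ control of the weight.

\begin{prop}\label{compactness}
There are constants $\theta_*,\Lambda_*>0$ with the following properties. Every solution of \eqref{GL} with $\|\rho-1\|_{C^1}\leqslant\frac14$ and $E_\epsilon(u)\leqslant3\W$ satisfies
\begin{equation}\label{Morrey}
\mu_u(B_r(x))\leqslant\Lambda_*r^{m-2}\quad\text{for all }x\in M,\ r>0.
\end{equation}
Let $(u_i,\rho_i,\epsilon_i)$ be such solutions, with $\epsilon_i\to0$, $\rho_i\to\rho$ in $C^1$, $u_i\rightharpoonup u$ in $X$ and $\mu_{u_i}\to\mu$. Then:
\begin{enumerate}[(1)]
\item The $(m-2)$-density $\Theta(\mu,\cdot)$ exists everywhere. The set $\Sigma=\{\Theta>0\}$ is closed, $\theta_*\leqslant\Theta\leqslant\Lambda_*$ on $\Sigma$, and $\Hau^{m-2}(\Sigma)<\infty$.
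\item The map $u$ is weakly harmonic for $g_\rho$. On $M\setminus\Sigma$ it is locally Lipschitz, it is smooth where $\rho$ is smooth, and $\mu=\frac12|\nabla u|^2\dif x$.
\item If each $u_i$ has index at most $k$, then so does $u$.
\item For all $x\in\Sigma$ outside a set of dimension at most $m-3$, some tangent measure of $\mu$ at $x$ equals $\Theta(\mu,x)\Hau^{m-2}\llcorner L$ for an $(m-2)$-dimensional subspace $L$.
\item If $\Hau^{m-2}(\Sigma)=0$, then $\mu=\frac12|\nabla u|^2\dif x$ on $M$, $u_i\to u$ strongly, and $u$ is stationary.
\item If $u$ is constant, then $\mu$ is $(m-2)$-rectifiable, and the varifold with multiplicity $\Theta$ on $\Sigma$ is stationary for $g_\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
For a solution write $e=e_\epsilon(u)$, $S=\nabla u\otimes\nabla u$ and $h=\nabla_{\nabla\log\rho}u$. Then \eqref{GL} reads $\Delta u+h=f(u)/\epsilon^2$, and it gives
\begin{equation}\label{stress}
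\dv(e\,g-S)=S\,\nabla\log\rho.
\end{equation}
The right side is bounded by $Ce$. Testing with radial fields shows that $\exp(Cr)r^{2-m}\mu_u(B_r(x))$ is nondecreasing for $r\leqslant r_0(M)$. This proves \eqref{Morrey} and the existence of $\Theta$.

The Bochner formula, with the derivatives of $h$ kept in divergence form, is
$$\Delta e=|\nabla^2u|^2+\frac{|f(u)|^2}{\epsilon^4}+\frac{2\nabla^2F(\nabla u,\nabla u)}{\epsilon^2}+\mathrm{Ric}(\nabla u,\nabla u)-|h|^2-\dv\langle h,\nabla u\rangle.$$
Since $\nabla^2F\geqslant-C(|f|+F)$, we get
\begin{equation}\label{Bochner}
\Delta e\geqslant|\nabla^2u|^2+\frac{|f(u)|^2}{2\epsilon^4}-C(e+e^2)-\dv Z,\qquad|Z|\leqslant Ce.
\end{equation}
The last term is a bounded drift, which is allowed in Moser's local maximum principle. The usual point-picking argument \cite{CS} therefore gives $\varepsilon_0>0$ such that, for small $r$, the bound $\mu_u(B_{2r}(x))\leqslant\varepsilon_0r^{m-2}$ implies $e\leqslant Cr^{-2}$ on $B_r(x)$. This proves (1).

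On compact subsets of $M\setminus\Sigma$, \eqref{Bochner} now bounds $\nabla^2u_i$ and $f(u_i)/\epsilon_i^2$ in $L^2$. So on these sets $u_i\to u$ uniformly and in $W^{1,2}$, and $F(u_i)/\epsilon_i^2\to0$ in $L^1$. The weak limit of $f(u_i)/\epsilon_i^2$ is normal to $N$, so $u$ is harmonic there, and this limit is $\sff(\nabla u,\nabla u)$. As $\Sigma$ has zero $2$-capacity, (2) follows.

For the same reason, in (3) it suffices to consider fields $w$ which vanish near $\Sigma$. Let $w_i$ be the projection of $w$ to the tangent space of $N$ at the point nearest to $u_i$. Then $w_i\to w$ uniformly and in $W^{1,2}$, and
$$\nabla^2F(u_i)(w_i,w_i)=-\langle f(u_i),\sff(w_i,w_i)\rangle+O(F(u_i)).$$
Hence \eqref{GL Hessian} at $w_i$ converges to \eqref{second variation} at $w$, which proves (3).

Let $\hat\mu$ be a tangent measure of $\mu$ at $x\in\Sigma$. By \eqref{stress} there is a matrix-valued measure $\hat S\geqslant0$ with $\mathrm{tr}\,\hat S\leqslant2\hat\mu$ and $\nabla\hat\mu=\dv\hat S$. If $\Theta(\hat\mu,y)=\Theta(\hat\mu,0)$, then $r^{2-m}\hat\mu(B_r(y))$ is constant in $r$, and the monotonicity formula shows that $\hat S$ annihilates the radial field centered at $y$. Using this at $y$ and at $0$ gives $\hat Sy=0$, so $\hat\mu$ is invariant along $y$. By the Almgren-Federer stratification \cite{Wh}, for $x$ outside a set of dimension at most $m-3$ there is a $\hat\mu$ for which the span of these $y$ contains an $(m-2)$-plane $L$. An $L$-invariant measure with $r^{2-m}\hat\mu(B_r(0))$ constant is a multiple of $\Hau^{m-2}\llcorner L$. This proves (4).

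In (5), \eqref{Morrey} gives $\mu(\Sigma)=0$. Thus $E_{\epsilon_i}(u_i)\to\frac12\int|\nabla u|^2$, the convergence is strong, and \eqref{stress} passes to the limit as \eqref{stationary}.

In (6), $\mu$ is concentrated on $\Sigma$. The tensors $g-S/e$ have eigenvalues in $[-1,1]$ and trace at least $m-2$. Their limit is a generalized varifold with weight $\mu$, bounded first variation and positive $(m-2)$-density. By Ambrosio-Soner \cite[Theorem 3.8]{AS}, $\mu$ is rectifiable and the limit of $e\,g-S$ is $\mu$ times the projection to the tangent plane. The limit of \eqref{stress} is then $\int(\rho\dv_\Sigma\xi+\langle\nabla\rho,\xi\rangle)\dif\mu=0$. This is stationarity for $g_\rho$, whose $(m-2)$-dimensional measure is $\rho\,\Hau^{m-2}$.
\end{proof}

\section{Thin balls and cutting of sweepouts}\label{s:cut}
The maps in this section are not assumed to solve any equation. For $u,v\in X$ put
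$$D(u,v)=E_\epsilon(v)-E_\epsilon(u)+\frac12\int_M|e_\epsilon(v)-e_\epsilon(u)|.$$
This quantity will bound the change of all the perturbed energies used later. It is continuous, satisfies the triangle inequality, and is additive over modifications in disjoint sets.

Let $K=10m$. For each small $r$ fix a maximal $r$-separated set $\cC_r\subset M$. The balls $B_r(x)$, $x\in\cC_r$, cover $M$. Each of the balls $B_{(K+1)r}(x)$ meets at most $P=P(m)$ of them, itself included.

\subsection{Thin balls}
\begin{defn}\label{thin}
Let $\theta,\Lambda,\delta>0$. A ball $B_r(x)$ is \emph{$(\theta,\Lambda,\delta)$-thin} for $u\in X$ if
$$\mu_u(B_{2r}(x))\geqslant4\theta r^{m-2},\qquad\mu_u(B_{Kr}(x))\leqslant\Lambda r^{m-2},\qquad\int_{B_{Kr}(x)}|\nabla u|\leqslant\delta r^{m-1}.$$
\end{defn}

These are closed conditions on $u$.

\begin{lem}[{cf. \cite{Lu}}]\label{removal}
For all $\theta,\Lambda>0$ there is $\delta=\delta(\theta,\Lambda)>0$ with the following property. If $r\leqslant\delta$, $\epsilon\leqslant\delta r$ and $B_r(x)$ is $(\theta,\Lambda,\delta)$-thin for $u$, then there is $w\in X$, vanishing outside $B_{Kr/2}(x)$, with $D(u,u+w)<-\theta r^{m-2}$.
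\end{lem}
\begin{proof}
Suppose not, and rescale a sequence of counterexamples with $\delta\to0$. We obtain maps $u_j$ on $B_K\subset\R^m$, for metrics converging to the Euclidean one, with $\epsilon_j\to0$, energy at most $\Lambda$, and $\int|\nabla u_j|\to0$. We will prove the inequality with room to spare, so we may assume that the $u_j$ are smooth. Since $\int F(u_j)\to0$, a subsequence converges in $L^1$ to a constant $p\in N$.

Fix a small $\lambda$ with $1/\lambda\in\mathbb N$. Consider the cubes $Q=z+[-n\lambda,n\lambda]^m$, where $z\in[0,\lambda]^m$ and $n$ is an integer with $3\leqslant n\lambda\leqslant4$. They satisfy $B_2\subset Q\subset B_{K/2}$. Let $Q^d$ be the $d$-skeleton of $\p Q$ in the grid $z+\lambda\mathbb Z^m$. For any $\varphi\geqslant0$, the average of $\lambda^{m-d}\int_{Q^d}\varphi$ over $(z,n)$ is at most $C\lambda\int_{B_K}\varphi$. So we can choose $Q=Q_j$ with
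\begin{equation}\label{skeleton}
\sum_{d=1}^{m-1}\lambda^{m-d}\int_{Q^d}e_{\epsilon_j}(u_j)\leqslant C\lambda\Lambda,\qquad\int_{Q^1}|u_j-p|\to0.
\end{equation}
In particular $\sup_{Q^1}|u_j-p|\to0$.

We construct a map $V$ on $\p Q\times[0,\lambda]$ which equals $u_j$ on the bottom and $p$ on the top. Choose coordinates $(\xi,\zeta)$ on $\R^J$, centered at $p$, in which $F=|\zeta|^2$. On $Q^1\times[0,\lambda]$ set $V(x,t)=(1-t/\lambda)u_j(x)$ in these coordinates. Then $F(V)\leqslant F(u_j)$. Writing $A_d$ for the Ginzburg-Landau energy of $V$ on $Q^d\times[0,\lambda]$, we get
$$A_1\leqslant C\lambda\int_{Q^1}e_{\epsilon_j}(u_j)+o(1).$$
For $d=2,\dots,m-1$, extend $V$ to each cube $(d\text{-face})\times[0,\lambda]$ as a $0$-homogeneous map about its center. These cubes have dimension at least three, so
$$A_d\leqslant C\lambda\Big(A_{d-1}+\int_{Q^d}e_{\epsilon_j}(u_j)\Big).$$
By \eqref{skeleton}, $A_{m-1}\leqslant C\lambda\Lambda+o(1)$.

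Insert $V$ into the inner collar of $Q$ of width $\lambda$ by a uniformly bi-Lipschitz map. Extend it by $p$ inside and by $u_j$ outside, and call the result $v_j$. If $\lambda$ is small and $j$ is large, then $\mu_{v_j}(Q)\leqslant\theta/2$. Therefore
$$D(u_j,v_j)\leqslant\tfrac32\mu_{v_j}(Q)-\tfrac12\mu_{u_j}(Q)\leqslant-\tfrac54\theta,$$
a contradiction.
\end{proof}

From now on $\delta$ is always $\delta(\theta,\Lambda)$. We take it so small that $g$ is nearly Euclidean in normal coordinates on balls of radius $4K\delta$. We write $n_r(u)$ for the number of $x\in\cC_r$ such that $B_r(x)$ is thin for $u$.

\subsection{The folding homotopy}
The map $w$ in Lemma \ref{removal} does not depend continuously on $u$. To pass between different choices we use a version of the cone construction which needs no choice of a good sphere.

\begin{lem}\label{folding}
Let $B=B_{Kr}(x)$ with $r\leqslant\delta$. There is a continuous map $[0,\infty]\times X\to X$, $(T,u)\mapsto R_Tu$, such that
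\begin{enumerate}[(1)]
\item $R_0u=u$, and $R_Tu=u$ outside $B$;
\item $\mu_{R_Tu}(B)\leqslant C(m)\mu_u(B)$;
\item $R_\infty u$ does not depend on the values of $u$ in $B_{Kr/2}(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $B$ with the unit ball. For $t\geqslant0$ let $\zeta(t)=\dist(t,(2\log2)\mathbb Z)$. Let $\zeta_T(t)=\zeta(t)$ for $t\leqslant T$, and $\zeta_T(t)=\zeta(T)+t-T$ for $t\geqslant T$. Define
$$R_Tu(e^{-t}\omega)=u(e^{-\zeta_T(t)}\omega),\qquad\omega\in\Sp^{m-1}.$$
Properties (1) and (3) are clear. On the part of $\{2^{-n-1}\leqslant|y|\leqslant2^{-n}\}$ where $t\leqslant T$, we have composed $u$ with a dilation or an inversion whose conformal factor is at least $2^{n-1}$. On $\{t\geqslant T\}$ we have composed it with a dilation by a factor at least $1$. Hence the energy is at most $C(1+\sum_n2^{-n(m-2)})\mu_u(B)$, which is (2).

In the same way, the linear operators $R_T$ are uniformly bounded on $X$. For smooth $u$ we have $|\nabla R_Tu|\leqslant C_u/|y|\in L^2(B)$, so $T\mapsto R_Tu$ is continuous by dominated convergence. Joint continuity follows by density.
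\end{proof}

\subsection{The cutting theorem}
\begin{thm}\label{cutting}
For all $\theta,\Lambda>0$ there are $c_0,C_0>0$ with the following property. Let $r\leqslant\delta$ and $\epsilon\leqslant\delta r$. For every sweepout $\Phi$ there is a sweepout $\Psi$ such that
$$D(\Phi(y),\Psi(y))\leqslant-c_0r^{m-2}n_r(\Phi(y))+C_0r^{m-2}\quad\text{for all }y\in I^k.$$
\end{thm}
\begin{proof}
\emph{Step 1: disjoint balls.} Let $B^i=B_{Kr}(x_i)$, $1\leqslant i\leqslant n$, be disjoint. Let $Y_i\subset I^k$ be compact sets such that $B_r(x_i)$ is thin for $\Phi(y)$ whenever $y\in Y_i$. We claim that there are open sets $U_i\supset Y_i$ and a sweepout $\Psi$ such that $\Psi(y)=\Phi(y)$ outside $\bigcup\{B^i:y\in U_i\}$ and
\begin{equation}\label{one family}
D(\Phi(y),\Psi(y))\leqslant-\theta r^{m-2}\,\#\{i:y\in U_i\}+k(C(m)\Lambda+\theta)r^{m-2}.
\end{equation}

We use the maximum norm on $\R^k$. The sets $Y_i$ do not meet $\p I^k$, where the energy vanishes. By Lemma \ref{removal}, the continuity of $D$ and compactness, there is $h>0$ with the following two properties.
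\begin{itemize}
\item The closed $2h$-neighborhood of $Y_i$ lies in the interior of $I^k$, and $\mu_{\Phi(y)}(B^i)\leqslant2\Lambda r^{m-2}$ on it.
\item For each closed cube $Q$ of side $h$ meeting $Y_i$ there is $w_{i,Q}\in X$, vanishing outside $B_{Kr/2}(x_i)$, with $D(\Phi(y),\Phi(y)+w_{i,Q})<-\theta r^{m-2}$ for all $y\in Q$.
\end{itemize}
For the $i$-th ball we use the grid with vertices $(ih/n+h\mathbb Z)^k$. Let $G_i$ be the set of $y$ having some coordinate at distance less than $h/(3n)$ from $ih/n+h\mathbb Z$. Each coordinate can satisfy this condition for at most one $i$. So \emph{each $y$ belongs to at most $k$ of the sets $G_i$}.

Consider the cubes of the $i$-th grid which meet $Y_i$. Let $U_i$ be the open $h/(3n)$-neighborhood of their union, and let $Z_i$ be the union of their boundaries. Put $w_i(y)=w_{i,Q}$ if $y$ is interior to such a cube $Q$, and $w_i(y)=0$ otherwise. Choose a continuous $T_i:I^k\to[0,\infty]$ which is $\infty$ on $Z_i$ and vanishes where $\dist(y,Z_i)\geqslant h/(3n)$. Define
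$$\Psi(y)=R_{T_i(y)}\big(\Phi(y)+w_i(y)\big)\quad\text{on }B^i,$$
and $\Psi(y)=\Phi(y)$ outside the balls. The function $w_i$ takes finitely many values and jumps only on $Z_i$. So $\Psi$ is continuous by Lemma \ref{folding}(3), and it is a sweepout.

If $y\notin U_i$, nothing changes in $B^i$. If $y\in U_i\setminus G_i$, then $y$ is interior to one of the chosen cubes and $T_i(y)=0$, so $B^i$ contributes at most $-\theta r^{m-2}$ to $D$. If $y\in U_i\cap G_i$, then $B^i$ contributes at most $C(m)\Lambda r^{m-2}$ by Lemma \ref{folding}(2), because adding $w_i(y)$ does not increase the energy. The last case occurs for at most $k$ indices. This proves \eqref{one family}.

\emph{Step 2: all balls.} Call $x,x'\in\cC_r$ neighbors if $B_{Kr}(x)\cap B_{Kr}(x')\neq\emptyset$. Split $\cC_r$ into $P$ classes, none of which contains two distinct neighbors, and apply Step 1 to the classes in turn. For $x$ in the current class use the compact set
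$$Y_x=\{y:B_r(x)\text{ is thin for }\Phi(y)\}\setminus\bigcup_{x'}U_{x'},$$
where $x'$ runs over the neighbors of $x$ in earlier classes. For $y\in Y_x$ the current sweepout still agrees with $\Phi(y)$ on $B_{Kr}(x)$, so Step 1 applies.

At the end, every $x$ for which $B_r(x)$ is thin for $\Phi(y)$ has a neighbor $x'$, possibly itself, with $y\in U_{x'}$. So there are at least $n_r(\Phi(y))/P$ such points $x'$. Adding the $P$ inequalities \eqref{one family} proves the theorem with $c_0=\theta/P$.
\end{proof}

\section{Min-max for perturbed energies}\label{s:minmax}
\begin{defn}
A function $b$ of measures on $M$ is \emph{admissible} if
$$b(\mu)=\Gamma\Big(\int\varphi_1\dif\mu,\dots,\int\varphi_n\dif\mu\Big),$$
where $\varphi_i\in C^\infty(M)$ and $\Gamma\geqslant0$ is smooth with $\Gamma(0)=0$. It is \emph{convex} if $\Gamma$ can be chosen convex. We put $b'(\mu)=\sum_i\p_i\Gamma\cdot\varphi_i\in C^\infty(M)$ and $\|b'\|_s=\sup_\mu\|b'(\mu)\|_{C^s}$.
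\end{defn}

Let $b$ be admissible with $\|b'\|_0\leqslant\tau\leqslant\frac14$, and let $\cE(u)=E_\epsilon(u)-b(\mu_u)$. Integrating $b'$ along segments gives
\begin{equation}\label{comparison}
(1-\tau)E_\epsilon\leqslant\cE\leqslant E_\epsilon,\qquad\cE(v)-\cE(u)\leqslant D(u,v).
\end{equation}
The functional $\cE$ is $C^2$ on $X$, and
\begin{equation}\label{first variation}
\textup{d}\cE(u)[w]=\int_M\rho\Big(\langle\nabla u,\nabla w\rangle+\frac{\langle f(u),w\rangle}{\epsilon^2}\Big),\qquad\rho=1-b'(\mu_u).
\end{equation}
Thus a critical point of $\cE$ solves \eqref{GL} for this smooth weight $\rho$. The Hessian of $\cE$ is the form \eqref{GL Hessian} minus a form of finite rank given by $\nabla^2\Gamma$. In particular it is Fredholm of index zero. If $b$ agrees near $\mu_u$ with a convex admissible function, the finite rank form is nonnegative. In that case
\begin{equation}\label{index comparison}
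\text{the index of \eqref{GL Hessian} is at most the Morse index of $\cE$ at $u$.}
\end{equation}

We will use the following theorem of Lazer-Solimini \cite{LS}; see also \cite[Chapter 10]{Gh}. Consider the min-max value of a $C^2$ functional on a Hilbert space over maps of $I^k$ with fixed boundary values. Suppose that it exceeds the values of the functional on the boundary, that the Palais-Smale condition holds near this level, and that the critical points at this level are nondegenerate. Then one of them has Morse index at most $k$.

\begin{thm}\label{selection}
Let $\epsilon$ be small, let $b_0,\dots,b_n$ be admissible, and let $a_1,\dots,a_n>0$ satisfy
$$\tau:=\|b_0'\|_0+\sum_{i=1}^na_i\|b_i'\|_0\leqslant\tfrac14.$$
For each $i\geqslant1$, let $\theta_i,\Lambda_i,r_i$ be parameters to which Theorem \ref{cutting} applies, with constants $c_i,C_i$. Assume that, with thin balls defined by these parameters,
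\begin{equation}\label{domination}
a_ib_i(\mu_u)\leqslant c_ir_i^{m-2}n_{r_i}(u)\quad\text{for all }u\in X.
\end{equation}
Then for any $p_1,\dots,p_n>0$ there are $\sigma\in\mathcal S:=\prod_i[0,a_i]$ and a critical point $u$ of
$$\cE_\sigma(u)=E_\epsilon(u)-b_0(\mu_u)-\sum_{i=1}^n\sigma_ib_i(\mu_u),$$
of Morse index at most $k$, such that $(1-\tau)\W_\epsilon\leqslant E_\epsilon(u)\leqslant\W/(1-\tau)$ and
\begin{equation}\label{selected}
\sum_{i=1}^np_ib_i(\mu_u)\leqslant\sum_{i=1}^np_i\frac{C_ir_i^{m-2}}{a_i}.
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1: the width varies little.} Let $\W(\sigma)=\inf_\Phi\max_y\cE_\sigma(\Phi(y))$. By \eqref{comparison}, $(1-\tau)\W_\epsilon\leqslant\W(\sigma)\leqslant\W$. Suppose that $\sigma^0,\sigma^1\in\mathcal S$ differ only in the $i$-th coordinate, where they equal $0$ and $a_i$. Given a sweepout $\Phi$, take $\Psi$ from Theorem \ref{cutting} at scale $r_i$. By \eqref{comparison} and \eqref{domination},
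$$\cE_{\sigma^0}(\Psi(y))\leqslant\cE_{\sigma^0}(\Phi(y))-a_ib_i(\mu_{\Phi(y)})+C_ir_i^{m-2}=\cE_{\sigma^1}(\Phi(y))+C_ir_i^{m-2}.$$
Therefore
\begin{equation}\label{insensitive}
\W(\sigma^0)-\W(\sigma^1)\leqslant C_ir_i^{m-2}.
\end{equation}

\emph{Step 2: reduction to nondegenerate critical points.} Let $\mathcal U=\{E_\epsilon\leqslant3\W\}$. The map $(\sigma,u)\mapsto\nabla\cE_\sigma(u)$ is proper on $\mathcal S\times\mathcal U$. Indeed, suppose that $\nabla\cE_{\sigma_j}(u_j)$ converges. By Lemma \ref{width}, along a subsequence $u_j\rightharpoonup u$. The weights in \eqref{first variation} are at least $\frac34$ and lie in a bounded subset of a finite-dimensional space of smooth functions. Testing with $u_j-u$ gives strong convergence.

So the zero set of this map is compact. Since the Hessians are Fredholm, there is a finite-dimensional subspace $V\subset X$ with $V+\mathrm{im}\,\nabla^2\cE_\sigma(u)=X$ on the zero set. By properness, the same holds whenever $u\in\mathcal U$ and $\nabla\cE_\sigma(u)$ is small. For fixed $\sigma$, the pairs $(u,v)$ with $E_\epsilon(u)<3\W$, $v\in V$ small and $\nabla\cE_\sigma(u)=v$ thus form a $C^1$ manifold of dimension $\dim V$. Apply Sard's theorem to its projection to $V$, and then Fubini's theorem. We find arbitrarily small $v\in V$ such that, for almost every $\sigma$, all solutions of $\nabla\cE_\sigma(u)=v$ with $E_\epsilon(u)<3\W$ are nondegenerate.

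Fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. For such a $v$ let
$$\cE_{\sigma,v}(u)=\cE_\sigma(u)-\vartheta\big(E_\epsilon(u)/(3\W)\big)\langle v,u\rangle_X,$$
and let $\W_v(\sigma)$ be its min-max value. By Lemma \ref{width}, $\cE_{\sigma,v}-\cE_\sigma\to0$ uniformly as $v\to0$. For small $v$, the inequality $\cE_{\sigma,v}(u)\leqslant2\W$ implies $E_\epsilon(u)<3\W$. So the Palais-Smale condition holds near the level $\W_v(\sigma)$. For almost every $\sigma$ we obtain a nondegenerate critical point $u_\sigma$ at this level, of index at most $k$.

\emph{Step 3: differentiation.} The $b_i(\mu_u)$ are bounded on $\mathcal U$, so $\W_v$ is Lipschitz. By the implicit function theorem, the nondegenerate critical points lie on countably many local $C^1$ branches $\sigma\mapsto u(\sigma)$. The critical value along such a branch has partial derivatives $-b_i(\mu_{u(\sigma)})$. Two locally Lipschitz functions have the same gradient almost everywhere on the set where they agree. Hence
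$$-\p_i\W_v(\sigma)=b_i(\mu_{u_\sigma})\quad\text{for almost every }\sigma\in\mathcal S.$$
By \eqref{insensitive}, the average of $-\p_i\W_v$ over $\mathcal S$ is at most $C_ir_i^{m-2}/a_i+o(1)$ as $v\to0$. So some $u_\sigma$ satisfies \eqref{selected} up to $o(1)$.

Let $v\to0$. By properness, a subsequence of the pairs $(\sigma,u_\sigma)$ converges. The limit satisfies \eqref{selected} and is a critical point of $\cE_\sigma$ at the level $\W(\sigma)$. Its index is at most $k$ by lower semicontinuity, and the energy bounds follow from \eqref{comparison}.
\end{proof}

\section{Vanishing of the defect measure}\label{s:defect}
In this section we prove Theorem \ref{main}. For $x\in\cC_r$ fix an isometry $T_xM\cong\R^m$, and let
$$\mu_{x,r}=r^{2-m}\,(r^{-1}\exp_x^{-1})_\#\mu,$$
regarded as a measure on $B_{K+1}\subset\R^m$.

\subsection{Counting thin balls}
Let $\mathcal P$ be the compact set of measures $t\,\Hau^{m-2}\llcorner L$, where $\theta_*\leqslant t\leqslant\Lambda_*$ and $L$ is an affine $(m-2)$-plane meeting $\overline B_1$. We choose functions $\chi_1,\dots,\chi_n\in C_c^\infty(B_{K+1},[0,1])$ as follows.

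Let $\chi_1=1$ on $B_K$. Let $\chi_2$ be supported in $B_2$ and equal to $1$ on $B_{3/2}$. Fix $\theta,\Lambda>0$ such that $\int\chi_1\dif\nu<\Lambda$ and $\int\chi_2\dif\nu>4\theta$ for all $\nu\in\mathcal P$, and let $\delta=\delta(\theta,\Lambda)$. Given a small $\kappa>0$, choose $\chi_3,\dots,\chi_n$ so that each equals $1$ on $B_K$ outside the $\kappa$-neighborhood of some $(m-2)$-plane, and so that on each plane $L$ as above at least one of them vanishes. This is possible by compactness.

Write $z(\nu)=(\int\chi_i\dif\nu)_{i=1}^n$. The compact set $z(\mathcal P)$ lies in the open set
$$\mathcal O=\Big\{z\in\R^n:z_1<\Lambda,\ z_2>4\theta,\ \min_{i\geqslant3}z_i<\kappa^2\Big\}.$$
Suppose that $z((\mu_u)_{x,r})\in\mathcal O$. The Cauchy-Schwarz inequality, used inside and outside the relevant $\kappa$-neighborhood, gives
$$r^{1-m}\int_{B_{Kr}(x)}|\nabla u|\leqslant C\kappa(\Lambda^{1/2}+1).$$
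We fix $\kappa$ so that the right side is at most $\delta$. Then $B_r(x)$ is thin for $u$.

Choose $\beta\in C_c^\infty(\mathcal O,[0,1])$ equal to $1$ near $z(\mathcal P)$. For the index bound we also need a smooth Lipschitz function $q\geqslant0$ on $\R^n$ which vanishes near $0$ and is such that $q+t\beta$ is convex for $0\leqslant t\leqslant1$. Since $0\notin\spt\beta$, we can take a large multiple of a convex radial function which vanishes near $0$, grows linearly, and has positive definite Hessian on $\spt\beta$.

Let $r_j=2^{-j}$, and for large $j$ define the admissible functions
$$b_j(\mu)=r_j^{m-2}\sum_{x\in\cC_{r_j}}\beta(z(\mu_{x,r_j})),\qquad q_j(\mu)=r_j^{m-2}\sum_{x\in\cC_{r_j}}q(z(\mu_{x,r_j})).$$
The derivatives $b_j'(\mu)$ and $q_j'(\mu)$ are sums, with bounded coefficients and bounded overlap, of the functions $\chi_i(r_j^{-1}\exp_x^{-1}(\cdot))$. Hence
\begin{equation}\label{bj}
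b_j(\mu_u)\leqslant r_j^{m-2}n_{r_j}(u),\qquad\|b_j'\|_s+\|q_j'\|_s\leqslant Cr_j^{-s}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $a_j=j^{-2}r_j^s$, and let $j_0$ be large. For small $\epsilon$, consider the finitely many $j\geqslant j_0$ with $\epsilon\leqslant\delta r_j$. We apply Theorem \ref{selection} to these $b_j$, with
$$b_0=\sum_ja_jq_j,\qquad p_j=j^{-2}a_jr_j^{2-m}.$$
Its hypotheses follow from \eqref{bj} when $j_0$ is large, and the constants of Theorem \ref{cutting} do not depend on $j$. We obtain $\sigma_j^\epsilon\in[0,a_j]$ and a solution $u_\epsilon$ of \eqref{GL} with the weight
$$\rho_\epsilon=1-\sum_j\big(a_jq_j'(\mu_{u_\epsilon})+\sigma_j^\epsilon b_j'(\mu_{u_\epsilon})\big).$$
The $j$-th term has $C^s$ norm at most $Cj^{-2}$, so $\|\rho_\epsilon-1\|_{C^s}\leqslant C/j_0$. Since $s\geqslant m-3\geqslant1$, Proposition \ref{compactness} applies when $j_0$ is large. This is where we use $m\geqslant4$. Each $a_jq_j+\sigma_j^\epsilon b_j$ is convex, so $u_\epsilon$ has index at most $k$ by \eqref{index comparison}. Finally, \eqref{selected} gives $\sum_jp_jb_j(\mu_{u_\epsilon})\leqslant C\sum_jj^{-2}\leqslant C$.

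Choose a sequence $\epsilon\to0$ along which $u_\epsilon\rightharpoonup u$, $\mu_{u_\epsilon}\to\mu$, and $\sigma_j^\epsilon\to\sigma_j$ for every $j\geqslant j_0$. Each term of $\rho_\epsilon$ converges smoothly, and the tails are uniformly small in $C^s$. Thus $\rho_\epsilon$ converges in $C^s$ to
\begin{equation}\label{rho}
\rho=1-\sum_{j\geqslant j_0}\big(a_jq_j'(\mu)+\sigma_jb_j'(\mu)\big).
\end{equation}
We also have $p_jb_j(\mu)\leqslant C$ for all $j\geqslant j_0$. So the sets $\mathcal T_j=\{x\in\cC_{r_j}:\beta(z(\mu_{x,r_j}))=1\}$ satisfy
\begin{equation}\label{count}
\#\mathcal T_j\leqslant Cj^4r_j^{-s}.
\end{equation}

Let $\Sigma$ be the concentration set of Proposition \ref{compactness}, and let $x\in\Sigma$ have a tangent measure $\Theta(\mu,x)\Hau^{m-2}\llcorner L$. This measure is invariant under rescaling, so it is also obtained along a subsequence of the scales $r_j$. Choose $x_j\in\cC_{r_j}$ with $x\in B_{r_j}(x_j)$. Along a further subsequence, $\mu_{x_j,r_j}$ converges to an element of $\mathcal P$. Hence $x_j\in\mathcal T_j$ for infinitely many $j$, and
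$$x\in\bigcap_{n\geqslant j_0}\ \bigcup_{j\geqslant n}\ \bigcup_{x'\in\mathcal T_j}B_{r_j}(x').$$
By \eqref{count}, this set is $\Hau^t$-null for every $t>s$. Proposition \ref{compactness}(4) now gives
$$\dim\Sigma\leqslant\max\{m-3,s\}=s<m-2.$$

By Proposition \ref{compactness}(3) and (5), $u$ is a stationary harmonic map for $g_\rho$ of index at most $k=l+1$, and $\mu=\frac12|\nabla u|^2\dif x$. The energy bounds in Theorem \ref{selection} give $|\int\rho\dif\mu-\W|\leqslant C/j_0$. For large $j_0$ this proves (1), and shows that $u$ is nonconstant.

Near a point of $M\setminus\Sigma$ the measure $\mu$ has bounded density with respect to volume, so $z(\mu_{x,r_j})=O(r_j^2)$ there. Since $\beta$ and $q$ vanish near $0$, the sum \eqref{rho} is locally finite on $M\setminus\Sigma$. So $\rho$ is smooth there, and therefore so is $u$. This proves (2).

For the same reason, a point $x\in\cC_{r_j}$ contributes to \eqref{rho} only if $\mu(B_{(K+1)r_j}(x))\geqslant cr_j^{m-2}$. There are at most $Cr_j^{2-m}$ such points. Thus $\{\rho\neq1\}$ has volume at most $C\sum_{j\geqslant j_0}r_j^2$, which proves (3).\qed

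\section{Smooth perturbations of the metric}\label{s:smooth}
In this section $m\geqslant5$, and we prove Theorem \ref{main smooth}. Fix an integer $s\geqslant2$ and $0<\eta\leqslant\frac14$. It suffices to find a smooth $\rho$ with $\|\rho-1\|_{C^s}\leqslant\eta$, and a map as in the theorem with energy at most $\W+C\eta$.

\subsection{Regular pieces of the defect measure}
For $t\geqslant\theta_*$, let $\cV_t$ be the set of $(m-2)$-rectifiable measures $\nu$ such that
\begin{itemize}
\item $\W/2\leqslant\nu(M)\leqslant3\W$, and $\Theta(\nu,\cdot)\geqslant t$ holds $\nu$-almost everywhere;
\item the varifold with multiplicity $\Theta(\nu,\cdot)$ is stationary for some metric $g_\rho$ with $\|\rho-1\|_{W^{s,\infty}}\leqslant\frac14$.
\end{itemize}
These varifolds have uniformly bounded mean curvature for $g$. By Allard's compactness theorem \cite{Al}, $\cV_t$ is compact. By monotonicity, it is empty for large $t$.

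Allard's regularity theorem \cite[Section 8]{Al} gives $\varepsilon_A>0$ with the following property. If such a varifold has density at least $t$, and has mass ratio at most $(1+2\varepsilon_A)t$ in a sufficiently small ball centered on its support, then in a smaller ball its support is a $C^{1,\beta}$ graph with uniform bounds. The multiplicity is constant on this graph, by the constancy theorem for $C^1$ submanifolds \cite{Du}. So the graph is minimal for $g_\rho$, and Schauder estimates bound it uniformly in $C^s$.

\begin{lem}\label{well}
Let $\nu\in\cV_t\setminus\cV_{(1+\varepsilon_A)t}$. There are a neighborhood $\mathcal N$ of $\nu$ in $\cV_t$ and constants $\theta,\Lambda,C$ such that, for every sufficiently small $r$, there are admissible functions $\tilde b$ and $b$ with the following properties.
\begin{enumerate}[(1)]
\item $\tilde b$ is convex, $\tilde b\geqslant1$ on $\mathcal N$, and $\|\tilde b'\|_s\leqslant Cr^{-5/2}$.
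\item $\|b'\|_1\leqslant Cr^{-5/2}$, and $b=\tilde b$ near every measure which has mass less than $3\W$ and satisfies \eqref{Morrey}.
\item $b(\mu_u)\leqslant Cr^{m-2}n_r(u)$ for all $u\in X$ and $\epsilon>0$, where thin balls are defined by $\theta,\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: construction of $\tilde b$.} There is $x_0\in\spt\nu$ with $\Theta(\nu,x_0)<(1+\varepsilon_A)t$. Weak convergence in $\cV_t$ implies Hausdorff convergence of the supports, so Allard's theorem applies uniformly near $x_0$ to all $\nu'\in\cV_t$ close to $\nu$. We obtain a neighborhood $\mathcal N$ of $\nu$ and a coordinate cylinder around $x_0$, with coordinates $(y,\zeta)\in\R^{m-2}\times\R^2$, in which each $\nu'\in\mathcal N$ is supported on a graph $\zeta=h_{\nu'}(y)$ with $\|h_{\nu'}\|_{C^s}\leqslant C$.

Let $\xi\geqslant0$ be smooth, supported in the cylinder, and equal to $1$ on a neighborhood $U$ of $x_0$. Choose $0\leqslant\chi\in C_c^\infty(U)$ with $\int\chi\dif\nu=5$, and shrink $\mathcal N$ so that $\int\chi\dif\nu'\geqslant4$ on $\mathcal N$. None of these choices depends on $r$.

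By compactness and mollification, there are finitely many smooth functions $h_1,\dots,h_n$, bounded in $C^s$ independently of $r$, such that every $\nu'\in\mathcal N$ satisfies $\int\xi|\zeta-h_i(y)|^2\dif\nu'\leqslant r^{5/2}$ for some $i$. Put
$$A_i(\mu)=\int\Big(\chi-r^{-5/2}\xi\,|\zeta-h_i(y)|^2\Big)\dif\mu,\qquad A=\frac1p\log\sum_{i=1}^n\exp(pA_i),$$
with $p$ so large that $\max_iA_i\leqslant A\leqslant\max_iA_i+\frac12$. Let $\psi$ be smooth and convex, with $\psi=0$ on $(-\infty,1]$, $\psi(3)\geqslant1$ and $0\leqslant\psi'\leqslant1$. Set $\tilde b=\psi(A)$.

The function $A$ is convex, and $A\geqslant3$ on $\mathcal N$. Its derivative is a convex combination of the integrands of the $A_i$. This gives (1).

\emph{Step 2: construction of $b$.} We cut $\tilde b$ off on measures which are too concentrated at scale $r$. Let $\Lambda=8\Lambda_*(K+1)^{m-2}$. Choose a smooth $\phi$ with $\phi=0$ on $(-\infty,\Lambda/4]$, $0\leqslant\phi'\leqslant1$, and $\phi(a)\geqslant a/2$ for $a\geqslant\Lambda$. With $\chi_1$ as in Section \ref{s:defect}, $\vartheta$ as in Section \ref{s:minmax}, and $c_1=1/(16\sup\chi)$, define
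$$H(\mu)=r^{m-2}\sum_{x\in\cC_r}\phi\Big(\int\chi_1\dif\mu_{x,r}\Big),\qquad b(\mu)=\tilde b(\mu)\,\vartheta\Big(\frac{4H(\mu)}{c_1}\Big)\,\vartheta\Big(\frac{\mu(M)}{3\W}\Big).$$
We have $\tilde b\leqslant C$ on measures of mass at most $6\W$, and $\|H'\|_1\leqslant C/r$. Also, $H$ vanishes near every measure satisfying \eqref{Morrey}. This gives (2).

\emph{Step 3: counting.} Since $b\leqslant C$, for (3) it suffices to show that $b(\mu_u)>0$ implies $n_r(u)\geqslant cr^{2-m}$. Write $\mu=\mu_u$. Then $\mu(M)\leqslant6\W$, $H(\mu)\leqslant c_1/2$, and $A_i(\mu)\geqslant\frac12$ for some $i$. With $d=|\zeta-h_i(y)|$, the last inequality gives
\begin{equation}\label{height}
\mu(\spt\chi)\geqslant8c_1,\qquad\int_Ud^2\dif\mu\leqslant Cr^{5/2}.
\end{equation}
Hence, for small $r$, the set $\spt\chi\cap\{d\leqslant r\}$ has mass at least $7c_1$. It is covered by at most $C_1r^{2-m}$ balls $B_r(x)$ with $x\in\cC_r$ and $B_{Kr}(x)\subset U$. Put $\theta=c_1/(4C_1)$ and $\delta=\delta(\theta,\Lambda)$. We discard three kinds of balls.

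Those with $\mu(B_{Kr}(x))>\Lambda r^{m-2}$ have total mass at most $2H(\mu)\leqslant c_1$. Those with $\mu(B_{2r}(x))<4\theta r^{m-2}$ have total mass at most $c_1$. For the third kind, note that \eqref{height} gives
$$\int_U|\nabla u|\leqslant\Big(\int_U(d^2+r^{5/2})|\nabla u|^2\Big)^{1/2}\Big(\int_U\frac1{d^2+r^{5/2}}\Big)^{1/2}\leqslant Cr^{5/4}|\log r|^{1/2}.$$
By bounded overlap, at most $C\delta^{-1}r^{1-m}r^{5/4}|\log r|^{1/2}$ of the remaining balls violate the last condition of Definition \ref{thin}. Their total mass is at most $C\Lambda\delta^{-1}r^{1/4}|\log r|^{1/2}$, which is less than $c_1$ for small $r$.

The balls which are left are thin. They have total mass at least $4c_1$, and each has mass at most $\Lambda r^{m-2}$. So $n_r(u)\geqslant4c_1\Lambda^{-1}r^{2-m}$.
\end{proof}

\subsection{Proof of Theorem \ref{main smooth}}
We apply Lemma \ref{well} finitely many times. In the $i$-th application we first choose $\tau_i>0$, then a scale $r_i$, and we put $a_i=\tau_ir_i^{5/2}$. By parts (1) and (2) of the lemma, $\tau_i$ can be chosen independently of $r_i$ so that
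\begin{equation}\label{small}
a_i\|\tilde b_i'\|_s+a_i\|b_i'\|_1\leqslant2^{-i}\eta.
\end{equation}
Let $c_i,C_i$ be the constants of Theorem \ref{cutting} for the parameters $\theta,\Lambda$ given by the lemma. By part (3), \eqref{domination} holds when $r_i$ is small. Since $m-2>5/2$, we can also arrange that
\begin{equation}\label{cheap}
C_ir_i^{m-2}/a_i\leqslant2^{-i-2}.
\end{equation}

We claim that after finitely many applications
\begin{equation}\label{cover}
\sum_i\tilde b_i>\tfrac12\quad\text{on }\cV_{\theta_*}.
\end{equation}
Let $t_j=(1+\varepsilon_A)^j\theta_*$. We argue by downward induction on $j$, starting from a value for which $\cV_{t_j}$ is empty. Suppose that the sum of the functions chosen so far exceeds $\frac12$ on $\cV_{t_{j+1}}$. The subset of $\cV_{t_j}$ where this sum is at most $\frac12$ is compact and disjoint from $\cV_{t_{j+1}}$. Cover it by finitely many of the neighborhoods $\mathcal N$ of Lemma \ref{well}, and add the corresponding functions. The new sum exceeds $\frac12$ on $\cV_{t_j}$. This proves \eqref{cover}.

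None of these choices depends on $\epsilon$. For all small $\epsilon$, apply Theorem \ref{selection} with $b_0=0$ and $p_i=1$. We obtain a solution $u_\epsilon$ of \eqref{GL} with
$$\rho_\epsilon=1-\sum_i\sigma_i^\epsilon b_i'(\mu_{u_\epsilon}),\qquad\frac{\W}2\leqslant E_\epsilon(u_\epsilon)\leqslant\frac{\W}{1-\eta},\qquad\sum_ib_i(\mu_{u_\epsilon})\leqslant\frac14,$$
where the last bound comes from \eqref{cheap}. By \eqref{small}, $\|\rho_\epsilon-1\|_{C^1}\leqslant\frac14$, so $u_\epsilon$ satisfies \eqref{Morrey}. By Lemma \ref{well}(2), each $b_i$ therefore agrees with the convex function $\tilde b_i$ near $\mu_{u_\epsilon}$. It follows from \eqref{small} that $\|\rho_\epsilon-1\|_{C^s}\leqslant\eta$, and from \eqref{index comparison} that $u_\epsilon$ has index at most $k$.

The weights $\rho_\epsilon$ lie in a bounded subset of a fixed finite-dimensional space of smooth functions. Along a sequence $\epsilon\to0$ they converge smoothly to some $\rho$ with $\|\rho-1\|_{C^s}\leqslant\eta$, while $u_\epsilon\rightharpoonup u$ and $\mu_{u_\epsilon}\to\mu$. By Proposition \ref{compactness}, $u$ is weakly harmonic for $g_\rho$, has index at most $l+1$, and is smooth outside a closed set of finite $\Hau^{m-2}$-measure. Its energy is at most $\W+C\eta$.

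Finally, $\sum_i\tilde b_i(\mu)\leqslant\frac14$, so $\mu\notin\cV_{\theta_*}$ by \eqref{cover}. If $u$ were constant, Proposition \ref{compactness}(6) would give $\mu\in\cV_{\theta_*}$. Hence $u$ is nonconstant.\qed

\end{document}
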